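\documentclass[a4paper,12pt,reqno]{revtex4}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\ve=\varepsilon \let\be=\beta \let\la=\lambda
\newcommand{\id}{\mathrm{d}}
\newcommand{\irr}{_{\mathrm{IRR}}}

\begin{document}

\title{McLennan ensembles from a single linear estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Maes and Neto\v{c}n\'y which, for Markov jump processes, identifies the first-order correction to the Boltzmann distribution with the transient entropy flux. The proof rests on one inequality for measures of zero mass. Used once, it gives the stationary distribution; used again, it gives the entropy flux. The law at finite time is read off from the stationary one, so that the long-time and weak-driving limits commute without further analysis. We need no path-space densities, no derivatives with respect to the driving, and no mixing rate uniform in the driving.
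\end{abstract}

\maketitle

\section{Introduction}

McLennan~\cite{mac} proposed that a weak driving changes the equilibrium distribution $\rho_0$ of an open system into
\begin{equation}\label{mac}
  \rho(x) \simeq \rho_0(x)\,e^{-\Sigma(x)}
\end{equation}
where $\Sigma(x)$ measures the dissipation during relaxation from the state $x$. Maes and Neto\v{c}n\'y~\cite{MN} made this a theorem for Markov jump processes. They computed $\Sigma$ to first order in the driving strength $\ve$, showed that the limits $T\uparrow\infty$ and $\ve\downarrow0$ commute, and identified $\Sigma$ with the mean entropy flux after subtraction of its steady part.

Following an idea of Komatsu and Nakagawa~\cite{KN}, their proof goes from the Girsanov formula to a fluctuation symmetry and then expands an exponential moment at fixed time; see also~\cite{CMW}. To reach the stationary regime, the dependence on $\ve$ is assumed smooth uniformly in time. Shorter derivations exist for the stationary distribution alone. Section~II\,C of~\cite{MN} uses a Duhamel formula, in which the driven semigroup must be replaced by the equilibrium one under an integral over all times. Khodabandehlou and Maes~\cite[Sec.~III]{KM} check, in a derivation they call formal, that the linearized form of~\eqref{mac} solves the stationary Master equation up to $O(\ve^2)$. A spanning-tree version is in~\cite{KMN}, and recent extensions to other settings are in~\cite{Cal,FAE}.

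We obtain the complete theorem, with its error terms, by answering three questions.

(1) Is an almost stationary distribution close to the stationary one?---Yes. On measures of zero mass the equilibrium generator is injective, hence bounded below, and that bound survives a small perturbation. This is our only estimate.

(2) Why do the limits commute?---Because the evolution is linear. The deviation from stationarity at time $T$ is the initial deviation $\rho_0-\rho$, transported by a stochastic matrix, and the initial deviation is known from~(1). No expansion of the dynamics at finite time is needed.

(3) Why does the same function give the entropy flux?---The excess time spent in each state is again a measure of zero mass, so the same estimate bounds it. What remains is the very residual that was small in~(1).

The ingredients are known. The closest earlier work is~\cite{KM}, whose trial distribution and Poisson equation we use. The estimate is the elementary fact behind the condition numbers of Markov chain perturbation theory~\cite{Sch,Mey}, and the excess occupation times form the deviation matrix~\cite{CD}. Our contribution is to reduce all the assertions of the theorem to that one estimate, which we prove on the spot.

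Section~\ref{jump} contains the theorem and its proof, followed by some by-products. Section~\ref{dif}, which is not needed for the main result, carries the argument over to diffusions.

\section{Markov jump processes}\label{jump}

The setting is that of~\cite{MN}. We fix the notation first; the whole proof is in Section~\ref{der}.

\subsection{Set-up and assumptions}

Let $\Omega$ be a finite set with a probability law $\rho_0\propto e^{-\be U}$. For $\ve\in[0,\ve_0]$, the process $x_t$ jumps from $x$ to $y\neq x$ at a rate $\la_\ve(x,y)$ given by
\[
  \rho_0(x)\la_\ve(x,y)=\gamma_\ve(x,y)\,e^{\ve\be F_1(x,y)/2}
\]
with $\gamma_\ve\geq0$ symmetric and $F_1$ antisymmetric. Thus local detailed balance holds,
\begin{equation}\label{ldb}
  \rho_0(y)\la_\ve(y,x)=\rho_0(x)\la_\ve(x,y)\,e^{-\ve\be F_1(x,y)}
\end{equation}
and $\ve=0$ is the equilibrium process. Of the smoothness assumed in~\cite{MN} we keep only
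\begin{equation}\label{lip}
  \la_\ve(x,y)=\la_0(x,y)+O(\ve)
\end{equation}

Functions are column vectors and signed measures are row vectors. We write $m\cdot f=\sum_x m(x)f(x)$ and $\|m\|=\sum_x|m(x)|$, and we call $\sum_x m(x)$ the mass of $m$. The generator and the transition matrix are
\[
  L_\ve f(x)=\sum_{y\neq x}\la_\ve(x,y)\,[f(y)-f(x)],\qquad P^\ve_t=e^{tL_\ve}
\]
and $\rho^\ve_T=\rho_0P^\ve_T$ is the law at time $T$ when starting from equilibrium. Constants in $O(\cdot)$ never depend on the state or on time.

We use the textbook convergence theorem: an irreducible chain on a finite set has a unique stationary law, to which every initial law converges exponentially fast (e.g.~\cite[Thm.~4.9]{LP}, applied to the time-one transition matrix). If the equilibrium process is irreducible, then by~\eqref{lip} so is the driven one for small $\ve$; its stationary law is denoted by $\rho_\ve$. The convergence theorem is only applied at fixed $\ve$.

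The irreversible entropy flux is the sum over jumps $S^T\irr=\ve\be\sum_{0<t\leq T}F_1(x_{t^-},x_t)$. Put
\[
  p_\ve(x)=\sum_{y\neq x}\la_\ve(x,y)F_1(x,y),\qquad w_1=p_0
\]
As jumps from $x$ to $y$ occur with intensity $\la_\ve(x,y)$, the steady entropy flux is $\sigma_\ve=\ve\be\,\rho_\ve\cdot p_\ve$, and for the process started at $x$,
\begin{equation}\label{mean}
  \langle S^T\irr\rangle_x-\sigma_\ve T
  =\ve\be\int_0^T(\delta_xP^\ve_t-\rho_\ve)\cdot p_\ve\,\id t
\end{equation}
Averages under the equilibrium process carry a superscript $0$.

\subsection{McLennan formula}\label{der}

The following is Theorem~II.1 of~\cite{MN}, together with the form of the stationary law stated in the remark after it.

\begin{theorem}\label{main}
Let the equilibrium process be irreducible. Then
\[
  V(x)=\int_0^\infty\langle w_1(x_t)\rangle^0_x\,\id t
\]
converges, and for every $x\in\Omega$,
\begin{gather}
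  \lim_{T\uparrow\infty}\lim_{\ve\downarrow0}\frac1\ve\log\frac{\rho^\ve_T(x)}{\rho_0(x)}
  =\lim_{\ve\downarrow0}\lim_{T\uparrow\infty}\frac1\ve\log\frac{\rho^\ve_T(x)}{\rho_0(x)}
  =-\be V(x)\label{A}\\
  \lim_{T\uparrow\infty}\bigl[\langle S^T\irr\rangle_x-\sigma_\ve T\bigr]
  =\ve\be V(x)+O(\ve^2)\label{B}
\end{gather}
Moreover, $\rho_\ve(x)=\rho_0(x)\exp\{-\ve\be V(x)+O(\ve^2)\}$.
\end{theorem}

\begin{remark}
The proof can be read as a Helmholtz decomposition. Adding the gradient $V(y)-V(x)$ to $F_1(x,y)$ is compensated in local detailed balance by adding $\ve V$ to the energy $U$. The function $V$ is the choice for which the new force has zero mean power in every state under the equilibrium rates. Such a force produces, to first order, neither a change of occupations nor a transient dissipation.
\end{remark}

\begin{proof}
Since $\gamma_0$ is symmetric and $F_1$ is antisymmetric, $\rho_0\cdot w_1=0$. Hence $V=\int_0^\infty P^0_tw_1\,\id t$ converges, with $\rho_0\cdot V=0$ and $L_0V=-w_1$. The residual $r_\ve=p_\ve+L_\ve V$ therefore vanishes at $\ve=0$, and by~\eqref{lip},
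\begin{equation}\label{res}
  r_\ve(x)=\sum_{y\neq x}\la_\ve(x,y)\,[F_1(x,y)+V(y)-V(x)]=O(\ve)
\end{equation}

\emph{The estimate.} If $m$ has zero mass and $mL_0=0$, then $m=mP^0_t\to0$, so $m=0$. An injective linear map on a finite-dimensional space is bounded below, and $L_\ve\to L_0$. So there is a constant $C$ such that, for all small $\ve$,
\begin{equation}\label{key}
  \|m\|\leq C\,\|mL_\ve\|\qquad\text{whenever $m$ has zero mass}
\end{equation}

\emph{The distribution.} Let $v(x)=\rho_0(x)V(x)$, a measure of zero mass, and let $\nu=\rho_0-\ve\be v$. By~\eqref{ldb} and~\eqref{res},
\begin{align*}
  (\nu L_\ve)(x)
  &=\rho_0(x)\sum_{y\neq x}\la_\ve(x,y)
    \Bigl[e^{-\ve\be F_1(x,y)}\bigl(1-\ve\be V(y)\bigr)-\bigl(1-\ve\be V(x)\bigr)\Bigr]\\
  &=-\ve\be\,\rho_0(x)\,r_\ve(x)+O(\ve^2)=O(\ve^2)
\end{align*}
As $\rho_\ve L_\ve=0$, the estimate~\eqref{key} with $m=\rho_\ve-\nu$ gives
\begin{equation}\label{stat}
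  \rho_\ve=\rho_0-\ve\be v+O(\ve^2)
\end{equation}
This proves the last assertion and, since $\rho_T^\ve\to\rho_\ve$, the second equality in~\eqref{A}. Substituting~\eqref{stat} into $\rho^\ve_T=\rho_\ve+(\rho_0-\rho_\ve)P^\ve_T$, where $P^\ve_T$ is stochastic, we get
\begin{equation}\label{fin}
  \frac1\ve\log\frac{\rho^\ve_T(x)}{\rho_0(x)}
  =-\be V(x)+\be\,\frac{(vP^\ve_T)(x)}{\rho_0(x)}+O(\ve)
\end{equation}
Now $vP^\ve_T\to vP^0_T$ as $\ve\downarrow0$, and $vP^0_T\to0$ as $T\uparrow\infty$ because $v$ has zero mass. That completes~\eqref{A}.

\emph{The entropy flux.} The measure $m=\int_0^\infty(\delta_xP^\ve_t-\rho_\ve)\,\id t$ has zero mass and satisfies $mL_\ve=\rho_\ve-\delta_x$. Thus $\|m\|\leq2C$ by~\eqref{key}. By~\eqref{mean}, the limit in~\eqref{B} exists and equals $\ve\be\,m\cdot p_\ve$. Finally,
\[
  m\cdot p_\ve=m\cdot(r_\ve-L_\ve V)=m\cdot r_\ve+V(x)-\rho_\ve\cdot V=V(x)+O(\ve)
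\]
by~\eqref{res}, \eqref{stat} and $\rho_0\cdot V=0$.
\end{proof}

\subsection{Variations}\label{var}

The same lines give somewhat more than was stated.

First, the two limits in~\eqref{A} can be taken simultaneously, along any path. Indeed, the error in~\eqref{fin} is uniform in $T$, and $\|vP^\ve_T\|$ is nonincreasing in $T$. For every fixed $s$, therefore,
\[
  \limsup_{T\uparrow\infty,\ \ve\downarrow0}\|vP^\ve_T\|
  \leq\lim_{\ve\downarrow0}\|vP^\ve_s\|=\|vP^0_s\|
\]
and the right-hand side tends to zero as $s\uparrow\infty$.

Secondly, transitions with $\gamma_0(x,y)=0<\gamma_\ve(x,y)$ are allowed, as long as~\eqref{ldb} and~\eqref{lip} hold. The driven process then has no density with respect to the equilibrium one, but we never used such a density.

Thirdly, suppose only that $\la_\ve\to\la_0$, and put $\eta=\ve+\max_{x\neq y}|\la_\ve(x,y)-\la_0(x,y)|$. Then $r_\ve=O(\eta)$, and the proof goes through with errors $O(\ve\eta)$ in~\eqref{B} and~\eqref{stat}, and $O(\eta)$ in~\eqref{fin}. In particular, \eqref{A} needs only continuity of the rates at $\ve=0$.

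\subsection{Example: a ring of three states}

Continuity alone does not give the error $O(\ve^2)$ in~\eqref{B}. Take $\Omega=\mathbb{Z}_3$, $\rho_0$ uniform, $\be>0$ and $F_1(x,x+1)=1$. Let $\la_\ve=a_\ve e^{\ve\be F_1/2}$, with $a_\ve=1+\sqrt\ve$ on the bond $\{0,1\}$ and $a_\ve=1$ on the other two bonds. Then $w_1=V=0$, while $p_\ve=\sqrt\ve\,(1,-1,0)^{\top}+O(\ve)$.

On measures of zero mass $L_0$ acts as multiplication by $-3$. For the starting point $x=0$, the equation $mL_\ve=\rho_\ve-\delta_0$ thus gives $m=(\delta_0-\rho_0)/3+O(\sqrt\ve)$. The limit in~\eqref{B} is then $\be\ve^{3/2}/3+O(\ve^2)$, which is exactly of order $\ve\eta$.

\section{Diffusion processes}\label{dif}

For diffusions the Poincar\'e inequality replaces finite dimensionality. Consider on a torus the It\^o process
\[
  \id x_t=\bigl\{\be D\,(F_\ve-\nabla U)+\nabla\cdot D\bigr\}(x_t)\,\id t+\sqrt{2D(x_t)}\,\id B_t
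\]
with smooth coefficients, $D$ symmetric and strictly positive, and $F_\ve=\ve F_1+O(\ve^2)$ in $C^1$. Again $\rho_0\propto e^{-\be U}$. A density $g\rho_0$ is stationary exactly when
\[
  A_\ve g:=\rho_0^{-1}\,\nabla\cdot\bigl[\rho_0D\,(\nabla g-\be gF_\ve)\bigr]=0
\]
Here $A_0=L_0$ is the equilibrium generator, and the linear part of the mean power is $w_1=\rho_0^{-1}\nabla\cdot(\rho_0DF_1)$.

We use the following standard facts about uniformly elliptic diffusions on a torus. There is a unique stationary density $\rho_\ve$; it is smooth, and every initial law converges to it. If $f$ is smooth with zero $\rho_0$-mean, then $L_0u=f$ has a smooth solution of zero mean. Smooth functions of zero mean satisfy $\|g\|_2\leq K\|\nabla g\|_2$ for a fixed $K$, with norms in $L^2(\rho_0)$.

\begin{theorem}\label{dd}
With $V(x)=\int_0^\infty\langle w_1(x_t)\rangle^0_x\,\id t$,
\[
  \bigl\|\rho_\ve/\rho_0-1+\ve\be V\bigr\|_2=O(\ve^2)
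\]
\end{theorem}

\begin{remark}
Theorem~III.1 of~\cite{MN} assumes a smooth expansion $\rho_\ve=\rho_0(1+\ve h_1+\dots)$ and concludes that $h_1=-\be V$. That follows from Theorem~\ref{dd}, which does not assume the expansion. For related $L^2$ expansions of invariant measures see~\cite{IOS}.
\end{remark}

\begin{proof}
The function $w_1$ has zero mean. Let $u$ be the smooth solution of $L_0u=-w_1$ with zero mean. Then $\int_0^Te^{tL_0}w_1\,\id t=u-e^{TL_0}u\to u$, so $V=u$. Consequently
\[
  A_\ve(1-\ve\be V)=-\ve\be\,(L_0V+w_1)+O(\ve^2)=O(\ve^2)
\]
For smooth $g$ of zero mean and small $\ve$, partial integration and the Poincar\'e inequality give
\[
  -\int g\,(A_\ve g)\,\rho_0\,\id x
  =\int\nabla g\cdot D(\nabla g-\be gF_\ve)\,\rho_0\,\id x
  \geq(a-b\ve)\|\nabla g\|_2^2\geq\frac{a}{2K^2}\|g\|_2^2
\]
with constants $a,b>0$. By Cauchy--Schwarz, $\|g\|_2\leq(2K^2/a)\|A_\ve g\|_2$, the analogue of~\eqref{key}. Take $g=\rho_\ve/\rho_0-1+\ve\be V$.
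\end{proof}

\section{Conclusions}

The McLennan theorem follows from the residual~\eqref{res} and the estimate~\eqref{key}. Local detailed balance makes that one residual control both the stationarity of the trial distribution and the transient entropy flux. Starting from the stationary law, rather than from finite times, removes the need for any uniformity assumption in the exchange of limits.

The constant in~\eqref{key} depends on the equilibrium dynamics and may grow with the size of the system. As in~\cite{MN}, nothing is claimed about a thermodynamic limit. The link with the fluctuation symmetry, which our argument bypasses, remains the natural guide to the higher orders~\cite{KN,CMW}.

\end{document}
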